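\documentclass[leqno,a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\textit{\roman*}),font=\rm,itemsep=.25em}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\Bar}{\operatorname{Bar}}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\OO}{\mathcal O}
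\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tilt}{\mathrm{tilt}}

\begin{document}

\title{Deformations of categories of sheaves via normal forms and injectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barmeier and Wang that the Abelian categories
$\Mod(\OO_X)$, $\Qcoh(X)$ and $\coh(X)$ of a separated Noetherian scheme $X$ have their
deformations controlled by an explicit L$_\infty$ algebra attached to a quiver with relations.
A greedy normal form for monomials yields a quadratic reduction system without any overlap
computations, and one argument with injective sheaves handles all three categories. The
analogous theorem for tilting bundles follows in the same way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of P.~Gabriel \cite{gabriel}, a Noetherian scheme is determined by its category of
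quasi-coherent sheaves. One can therefore move a scheme in noncommutative directions by deforming
this category. W.~Lowen and M.~Van den Bergh \cite{lv1,lv2} made this precise, and related such
deformations to those of the diagram algebra $\OO_X\vert_{\mathfrak U}!$ of an affine open cover
$\mathfrak U$, a construction of M.~Gerstenhaber and S.~D.~Schack \cite{gs}.

The Hochschild complex of this algebra is too large for most computations. In \cite{bw}
S.~Barmeier and Z.~Wang replaced it by an L$_\infty$ algebra $\mathfrak p(Q,R)$ built from a
quiver $Q$ and a reduction system $R$. In this article we give a simpler proof of their main
theorem, in the following form. Throughout, $\Bbbk$ is a field of characteristic $0$.

\begin{theorem}[Proposition \ref{prop:quadratic} and Theorem \ref{thm:diagram}]
\label{thm:intro1}
Let $X$ be a separated Noetherian $\Bbbk$-scheme with an affine open cover $\mathfrak U$ closed
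under intersections.
\begin{enumerate}
\item The diagram $\OO_X\vert_{\mathfrak U}$ is presented by a quiver $Q^\diag$ and a reduction
system $R^\diag$ satisfying $(\diamond)$, all of whose left-hand sides have length $2$. Both are
finite if $\mathfrak U$ is finite and $X$ is of finite type.
\item For this presentation $(Q,R)$, and for every other one satisfying $(\diamond)$, the explicit
L$_\infty$ algebra $\mathfrak p(Q,R)$ controls the deformations of $\OO_X\vert_{\mathfrak U}!$,
of $\Mod(\OO_X)$, of $\Qcoh(X)$ and of $\coh(X)$.
\end{enumerate}
\end{theorem}

The proof in \cite{bw} has three ingredients, and we replace each of them by a direct argument.

The first is the reduction system. In \cite{bw} it is glued from finite noncommutative Gr\"obner
bases of the rings $\OO_X(U)$, and its overlaps are then shown to resolve. These bases come from
a theorem of D.~Eisenbud, I.~Peeva and B.~Sturmfels \cite{eps}, which needs generic coordinates.
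We instead take as generators all standard monomials with bounded exponents. Finiteness is then
Dickson's lemma, and the irreducible paths are visibly a basis, so no overlap has to be examined.
The idea is borrowed from the greedy normal forms of Garside theory (see \cite{dg}); finite
complete presentations of commutative monoids go back to V.~Diekert \cite{diekert}.

The second is the L$_\infty$ algebra itself. In \cite[Ch.~4, 5 and 7]{bwbook} it is obtained from
the resolution of S.~Chouhy and A.~Solotar \cite{cs} and recursively defined comparison maps with
the bar resolution. We read off the resolution and all maps from one geometric series. This step
is a condensed form of known algebraic Morse theory. The matching is K.~S.~Brown's \cite{brown},
as adapted to algebras in \cite{skoldberg,jw,clz}, the series is a version of R.~Forman's gradient
flow \cite{forman}, and Y.~Liu and B.~Xing \cite{lx} pointed out that such matchings can be used
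for homotopy transfer. We need neither a monomial order nor a general Morse theorem for it.

The third is the comparison with sheaves, which \cite{bw} imports from \cite{lv1,lv2}. In
\cite[\S7]{lv1} the category $\Mod(\OO_X)$, the change of cover and the category $\Qcoh(X)$ are
treated in separate steps, for schemes which need not be Noetherian. We keep the basic tool of
that paper, a gluing lemma also due to B.~Keller \cite{keller}, and the idea of pairing open sets
with injective sheaves. Our observation is that on a Noetherian scheme the two hypotheses of the
lemma follow, in all cases at once, from two exact adjunctions. Neither \v Cech resolutions nor
the Gerstenhaber--Schack complex are needed.

The same lemma gives the second theorem of \cite{bw}.

\begin{theorem}[Theorem \ref{thm:tilting}]
\label{thm:intro2}
If $X$ carries a tilting bundle $\mathcal E$, then for every presentation $(Q^\tilt,R^\tilt)$ of
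$\End\mathcal E$ satisfying $(\diamond)$, the deformations of $\Mod(\OO_X)$, $\Qcoh(X)$ and
$\coh(X)$ are controlled by $\mathfrak p(Q^\tilt,R^\tilt)$.
\end{theorem}

Besides the basic facts recalled with Definitions \ref{def:control} and \ref{def:reduction} and
textbook algebra and sheaf theory, the proof of Theorem \ref{thm:intro1} quotes only the homotopy
transfer theorem and a classical result on injective sheaves from \cite{hartshorne}.

\subsection{Structure of the article}

The algebraic part is \S\ref{sec:algebra}, where we prove the gluing lemma and construct
$\mathfrak p(Q,R)$. Schemes enter in \S\ref{sec:sheaves}, which contains the proofs of Theorems
\ref{thm:intro1} and \ref{thm:intro2}.

\section{Deformations of linear categories}
\label{sec:algebra}

All categories are $\Bbbk$-linear, and small in a suitable universe. Paths and morphisms are
composed from left to right. A unital algebra is a category with one object.

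\subsection{Deformations via Hochschild cochains}

The Hochschild complex of a category $\mathfrak a$ is
\[
\mathrm C^n(\mathfrak a)=\prod_{a_0,\dotsc,a_n}\Hom_\Bbbk\bigl(\mathfrak a(a_0,a_1)
\otimes_\Bbbk\dotsb\otimes_\Bbbk\mathfrak a(a_{n-1},a_n),\,\mathfrak a(a_0,a_n)\bigr).
\]
The Gerstenhaber bracket makes $\mathfrak h(\mathfrak a)=\mathrm C^{\bullet+1}(\mathfrak a)$ a DG
Lie algebra, and restriction to a full subcategory is a surjective morphism of DG Lie algebras.
We write $\simeq$ between L$_\infty$ algebras joined by a zigzag of L$_\infty$ quasi-isomorphisms.
Such algebras have isomorphic deformation functors.

\begin{definition}
\label{def:control}
An L$_\infty$ algebra $\mathfrak p$ \emph{controls} the deformations of an algebra $\Lambda$ if
$\mathfrak p\simeq\mathfrak h(\Lambda)$. It controls those of an Abelian category $\mathcal C$ if
$\mathfrak p\simeq\mathfrak{lv}(\mathcal C):=\mathfrak h(\Inj\Ind\mathcal C)$, where $\Inj$
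denotes the full subcategory of injective objects and $\Ind$ the category of ind-objects.
\end{definition}

This is the sense of the word in \cite[\S3.2]{bw}. It is justified by the fact that flat Abelian
deformations of $\mathcal C$ correspond, up to equivalence, to deformations of the composition in
$\Inj\Ind\mathcal C$ \cite[Thms.~8.8, 8.17 and B.4]{lv2}. Ind-objects serve only to provide
injectives: by \cite[Thm.~6.6]{lv1},
\begin{equation}
\label{eq:lv}
\mathfrak{lv}(\mathcal C)\simeq\mathfrak h(\Inj\mathcal C)
\qquad\text{if $\mathcal C$ has enough injectives.}
\end{equation}

In the next lemma, $\Ext_{\mathfrak a}$ is taken in contravariant and $\Ext_{\mathfrak b}$ in
covariant linear functors to vector spaces.

\begin{lemma}[{Keller \cite{keller}, Lowen--Van den Bergh \cite[\S4]{lv1}}]
\label{lem:gluing}
Let the objects of a category $\mathfrak g$ be partitioned into full subcategories $\mathfrak a$
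and $\mathfrak b$, with no nonzero morphisms from $\mathfrak b$ to $\mathfrak a$. Let $\leq$ be a
preorder on the objects of $\mathfrak a$ such that $\mathfrak a(a,a')=0$ unless $a\leq a'$.
Suppose that the natural maps
\begin{align}
\mathfrak b(b,b')&\longrightarrow
\Ext^\bullet_{\mathfrak a}\bigl(\mathfrak g(-,b),\mathfrak g(-,b')\bigr)
&&\text{for all $b,b'$ in $\mathfrak b$,}\tag{G1}\label{G1}\\
\mathfrak a(a,a')&\longrightarrow
\Ext^\bullet_{\mathfrak b}\bigl(\mathfrak g(a',-),\mathfrak g(a,-)\bigr)
&&\text{for all $a\leq a'$ in $\mathfrak a$}\tag{G2}\label{G2}
\end{align}
are bijective, so that in particular the higher $\Ext$ groups vanish. Then
$\mathfrak h(\mathfrak a)\simeq\mathfrak h(\mathfrak b)$.
\end{lemma}

\begin{proof}
We show that both restrictions
$\mathfrak h(\mathfrak a)\leftarrow\mathfrak h(\mathfrak g)\to\mathfrak h(\mathfrak b)$ have
acyclic kernel. A cochain of $\mathfrak g$ has one component for each string of objects
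$a_0,\dotsc,a_p,b_0,\dotsc,b_q$, where either part may be empty. The kernel of the restriction to
$\mathfrak b$ consists of the components with $p\geq0$. The differential preserves or raises $p$,
so $p$ defines a filtration which is finite in each degree. Up to shift and sign, its $p$th
quotient is
\[
\prod_{a_0\leq\dotsb\leq a_p}\Hom_\Bbbk\bigl(\mathfrak a(a_0,a_1)\otimes_\Bbbk\dotsb\otimes_\Bbbk
\mathfrak a(a_{p-1},a_p),\,D(a_0,a_p)\bigr),
\]
where $D(a,a')$ is the complex
\[
\mathfrak a(a,a')\to\prod_{b}\Hom_\Bbbk\bigl(\mathfrak g(a',b),\mathfrak g(a,b)\bigr)\to
\prod_{b,b'}\Hom_\Bbbk\bigl(\mathfrak g(a',b)\otimes_\Bbbk\mathfrak b(b,b'),
\mathfrak g(a,b')\bigr)\to\dotsb.
\]
After its first term, this is the bar complex computing the right-hand side of \eqref{G2}. Hence
$D(a_0,a_p)$ is acyclic, and so is the kernel. For the other kernel, filter by $q$ and use
\eqref{G1}.
\end{proof}

Let $\mathfrak a!=\prod_i\bigoplus_j\mathfrak a(i,j)$ be the algebra of row-finite matrices over
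a category $\mathfrak a$.

\begin{corollary}
\label{cor:matrix}
We have $\mathfrak h(\mathfrak a)\simeq\mathfrak h(\mathfrak a!)$.
\end{corollary}

\begin{proof}
Let $\mathfrak b$ have one object $*$ with endomorphism algebra $\Lambda=\mathfrak a!$. Put
$\mathfrak g(i,*)=e_i\Lambda$, where $e_i$ is the identity of $i$, and let $i\leq j$ for all
$i,j$. The functor $\mathfrak g(-,*)=\bigoplus_j\mathfrak a(-,j)$ is projective, with
endomorphisms $\prod_je_j\Lambda=\Lambda$. The $\Lambda$-modules $e_i\Lambda$ are projective, with
$\Hom_\Lambda(e_j\Lambda,e_i\Lambda)=\mathfrak a(i,j)$. So Lemma \ref{lem:gluing} applies.
\end{proof}

\subsection{Deformations via normal forms}

Let $Q$ be a quiver, possibly infinite, and let $A=\Bbbk Q/I$. Let $\mathfrak a$ be the category
with objects $Q_0$ and $\mathfrak a(i,j)=e_iAe_j$. If $Q_0$ is finite, then $\mathfrak a!=A$.

\begin{definition}[Bergman \cite{bergman}]
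\label{def:reduction}
Let $S$ be a set of paths of length at least $2$, none a subpath of another. Call a path
\emph{irreducible} if it has no subpath in $S$. A \emph{reduction system}
$R=\{(s,\varphi_s)\}_{s\in S}$ assigns to each $s$ a linear combination $\varphi_s$ of irreducible
paths parallel to $s$. We write $usv\rightsquigarrow utv$ if the path $t$ occurs in $\varphi_s$.
We say that $(Q,R)$ is a \emph{presentation of $\mathfrak a$ (or $A$) satisfying $(\diamond)$} if
\begin{enumerate}
\item all $s-\varphi_s$ lie in $I$, and the irreducible paths form a basis of $A$;
\item there is no infinite sequence $p_0\rightsquigarrow p_1\rightsquigarrow\dotsb$.
\end{enumerate}
\end{definition}

In \cite{bw}, condition $(\diamond)$ asks that the $s-\varphi_s$ generate $I$ and that reductions
terminate with a unique result. This implies (\textit{i}) and (\textit{ii}) by
\cite[Lem.~2.2 and 2.5]{cs}. Conversely, reductions terminate by (\textit{ii}), and by
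(\textit{i}) they end at the expansion in the basis, which is $0$ for elements of $I$. From now on
we fix such a presentation.

\subsubsection{Contracting the bar resolution}

Write $\otimes=\otimes_{\Bbbk Q_0}$. The normalized bar resolution
$\Bar_n=A\otimes(A/\Bbbk Q_0)^{\otimes n}\otimes A$ has one bimodule summand for each \emph{cell}
$[u_1|\dotsb|u_n]$, where the $u_i$ are composable irreducible paths of positive length. (For
$n=0$ there is one empty cell at each vertex.) Its differential is
\[
d[u_1|\dotsb|u_n]=u_1[u_2|\dotsb|u_n]+\sum_{i=1}^{n-1}(-1)^i[\dotsb|u_iu_{i+1}|\dotsb]
+(-1)^n[u_1|\dotsb|u_{n-1}]u_n,
\]
where $u_iu_{i+1}$ is expanded in irreducible paths and paths of length $0$ are dropped.

A cell is a \emph{chain} if it is empty, or if $u_1$ is an arrow and each $u_iu_{i+1}$ is
reducible while its proper left subpaths are not. A chain is determined by its underlying path
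$u_1\dotsb u_n$. The sets $S_n$ of chains with $n$ entries are thus $Q_0$, $Q_1$, $S$ and, for
$n\geq3$, the $(n-2)$-ambiguities of \cite{bw}. Put $P_n=A\otimes\Bbbk S_n\otimes A\subset\Bar_n$.

For a cell $c=[u_1|\dotsb|u_n]$, let $j=j(c)$ be maximal such that $[u_1|\dotsb|u_j]$ is a chain.
Suppose $j<n$. We call $c$ \emph{mergeable} if $j\geq1$ and $u_ju_{j+1}$ is irreducible, and
\emph{splittable} otherwise. If $c$ is splittable, there is exactly one factorization
$u_{j+1}=vv'$ for which $[u_1|\dotsb|u_j|v]$ is a chain, and $v'$ has positive length because $j$
is maximal. The cell
\[
c^+=[u_1|\dotsb|u_j|v|v'|u_{j+2}|\dotsb|u_n]
\]
is mergeable with $j(c^+)=j+1$. The map $c\mapsto c^+$ is a bijection from splittable to mergeable
cells, whose inverse erases the bar following the longest initial chain.

Let $M\subset\Bar$ be the summand given by the mergeable cells. Define a bimodule map $\sigma$ by
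$\sigma(c)=(-1)^{j(c)+1}c^+$ on splittable cells and $\sigma(c)=0$ on all others. It has kernel
$P\oplus M$ and image $M$. Let $\mathrm{pr}\colon\Bar\to P$ kill the cells which are not chains.

\begin{lemma}
\label{lem:contraction}
The series $h=\sum_{m\geq0}\sigma(1-d\sigma)^m$ is finite on every element of $\Bar$. Put
\[
\varepsilon=1-dh-hd,\qquad F=\varepsilon\vert_P,\qquad G=\mathrm{pr}\circ\varepsilon,
\qquad\partial=GdF.
\]
Then $F$ and $G$ are chain maps between $(P,\partial)$ and $(\Bar,d)$ with $GF=1$ and
$FG=1-dh-hd$. Moreover $h^2$, $hF$ and $Gh$ vanish.
\end{lemma}

\begin{proof}
Write $p\succ q$ if $q$ arises from $p$ by one or more steps, each of which is $\rightsquigarrow$
or the passage to a proper subpath. This order is well founded. Indeed, an infinite descent would
contain infinitely many steps $\rightsquigarrow$, and retaining the discarded outer pieces would
turn it into an infinite sequence of such steps alone. Order the cells with $n$ entries by their
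underlying paths and, for equal paths, by $n-j(c)$. This order is again well founded.

Let $\tau=1-d\sigma$ and let $c$ be splittable. The term of $d\sigma(c)$ which multiplies $v$ by
$v'$ is $c$. All other terms involve smaller cells. For the two outer terms the underlying path
is a proper subpath. For an inner term with reducible product it drops by steps
$\rightsquigarrow$, and this covers all bars to the left of $v$. Any remaining term has the same
path as $c$ and begins with the chain $[u_1|\dotsb|u_j|v]$. So $\tau(c)$ is a combination of
smaller cells. Cells which are not splittable are fixed by $\tau$ and killed by $\sigma$. By
induction, for each $x\in\Bar$ we have $\sigma\tau^mx=0$ for $m\gg0$.

Thus $h$ is well defined, kills $P\oplus M$ and takes values in $M$. Since $d\sigma=1-\tau$, two
sums telescope:
\[
hd\sigma=\sigma\qquad\text{and}\qquad(1-dh)x=\tau^mx\in P\oplus M\quad\text{for $m\gg0$.}
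\]
The first identity says that $hd=1$ on $M$. Hence $hdh=h$ and $h^2=0$, so $\varepsilon$ is an
idempotent chain map with $h\varepsilon=\varepsilon h=0$. It kills $M$, takes values in
$P\oplus M$ by the second identity, and satisfies $\varepsilon x\equiv x$ modulo $M$ for $x\in P$.
Therefore $\varepsilon\vert_P$ and $\mathrm{pr}$ are inverse isomorphisms between $P$ and the
subcomplex $\varepsilon(\Bar)$, and all assertions follow.
\end{proof}

\subsubsection{The L$_\infty$ algebra}

The complex $\Hom_{A^{\mathrm e}}(\Bar_{\bullet+1},A)$ is the DG Lie subalgebra of normalized
cochains in $\mathfrak h(\mathfrak a)$, whose inclusion is a quasi-isomorphism. Up to the usual
signs, $F^*$, $G^*$ and $h^*$ contract it onto
\[
\mathfrak p(Q,R):=\Hom_{A^{\mathrm e}}(P_{\bullet+1},A)
=\Hom_{\Bbbk Q_0^{\mathrm e}}(\Bbbk S_{\bullet+1},A).
\]
The homotopy transfer theorem \cite[\S10.3]{lodayvallette} states that a deformation retract of a
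DG Lie algebra carries an L$_\infty$ structure for which the inclusion extends to an L$_\infty$
quasi-isomorphism. Here the first bracket is $\partial^*$. The $n$th is the signed sum over rooted
binary trees with $n$ labelled leaves, with $G^*$ at the leaves, the Gerstenhaber bracket at the
nodes, $h^*$ on the inner edges and $F^*$ at the root. This proves the following.

\begin{proposition}
\label{prop:transfer}
These brackets make $\mathfrak p(Q,R)$ an L$_\infty$ algebra with
$\mathfrak p(Q,R)\simeq\mathfrak h(\mathfrak a)$.
\end{proposition}

\begin{remark}
In \cite{bwbook} the brackets are transferred along a recursively defined contraction onto the
same bimodules $P_n$. We do not claim that the two contractions coincide. Proposition
\ref{prop:transfer} holds for every contraction and is all that we use below, so our proof applies
equally to the brackets chosen there.

Although we shall not need it, the Maurer--Cartan elements over an Artinian local base have the
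same meaning as in \cite{bwbook}. By \cite[Thm.~1]{getzler} they are the $\widetilde\varphi=\mu F$,
where $a\star b=ab+\mu(a,b)$ is associative and $\mu$ is normalized with $\mu h=0$. The last
condition says that $x\star u=xu$ whenever $x$ is an arrow and $xu$ is irreducible. As
$Fc\equiv c$ modulo $M$, we then have $x\star u=\varphi_s+\widetilde\varphi(s)$ for $s=xu\in S$.
Such a $\star$ is the product, written in irreducible paths, of the algebra with relations
$s=\varphi_s+\widetilde\varphi(s)$. So $\widetilde\varphi$ is a Maurer--Cartan element exactly
when these paths remain a basis of that algebra.
\end{remark}

\section{Deformations of categories of sheaves}
\label{sec:sheaves}

Let $X$ be a separated Noetherian $\Bbbk$-scheme. By a \emph{cover} we mean an affine open cover
closed under intersections, from which the empty set is discarded. The set $\mathfrak B$ of all
nonempty affine open subsets is an example.

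\begin{definition}
For a cover $\mathfrak U$, we regard the diagram $\OO_X\vert_{\mathfrak U}$ as the category
$\mathfrak a_{\mathfrak U}$ with objects $\mathfrak U$, where
$\mathfrak a_{\mathfrak U}(U,V)$ is $\OO_X(U)$ if $U\subset V$ and $0$ otherwise. The composite of
$a\colon U\to V$ and $b\colon V\to W$ is $a\cdot b\vert_U$. The \emph{diagram algebra} is
$\OO_X\vert_{\mathfrak U}!=\mathfrak a_{\mathfrak U}!$.
\end{definition}

\subsection{Deformations via an affine cover}

\subsubsection{A quadratic reduction system}

\begin{proposition}
\label{prop:quadratic}
The category $\mathfrak a_{\mathfrak U}$ has a presentation $(Q^\diag,R^\diag)$ satisfying
$(\diamond)$ in which all paths in $S$ have length $2$. If $\mathfrak U$ is finite and $X$ is of
finite type, then $Q^\diag$ and $R^\diag$ are finite.
\end{proposition}

\begin{proof}
Write each $\OO_X(U)$ as a quotient of a polynomial ring on a well-ordered set of variables,
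finite if possible. Compare two monomials by the exponent of the largest variable in which they
differ. This is a well-order compatible with multiplication. The \emph{standard} monomials, those
which are not the leading monomial of a relation, form a basis of $\OO_X(U)$ closed under taking
divisors. If there are finitely many variables, Dickson's lemma gives an integer $N=N_U\geq1$
bounding the exponents of all nonstandard monomials which are minimal under divisibility.
Otherwise put $N=\infty$. Let $\lfloor m\rfloor$ be obtained from the monomial $m$ by replacing
each exponent $k$ by $\min(k,N)$. Then
\begin{equation}
\label{eq:standard}
m\text{ is standard}\iff\lfloor m\rfloor\text{ is standard.}
\end{equation}

Let $Q^\diag$ have vertex set $\mathfrak U$, a loop $x_m$ at $U$ for each standard monomial
$m\neq1$ with $m=\lfloor m\rfloor$, and an arrow $f_{UV}\colon U\to V$ for each $U\subsetneq V$.
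Map $x_m$ to $m\in\mathfrak a_{\mathfrak U}(U,U)$ and $f_{UV}$ to
$1\in\mathfrak a_{\mathfrak U}(U,V)$. Let $S$ consist of the paths
\[
f_{UV}f_{VW},\qquad f_{UV}x_m,\qquad x_mx_{m'}\ \text{ with }\lfloor mm'\rfloor\neq m.
\]
The finiteness assertion is clear.

\emph{Basis.} For standard $m$, define a word of loops by $w(1)=e_U$ and
$w(m)=x_{\lfloor m\rfloor}\,w(m/\lfloor m\rfloor)$. A word $x_{m_1}\dotsb x_{m_l}$ is irreducible
exactly when, for each $i$, every variable dividing $m_{i+1}$ has exponent $N$ in $m_i$.
Equivalently, $m_i=\lfloor m_i\dotsb m_l\rfloor$ for all $i$. In that case $m=m_1\dotsb m_l$ is
standard by \eqref{eq:standard}, and the word is $w(m)$. So the irreducible paths are precisely
the $w(m)$ and the $w(m)f_{UV}$ with $m$ standard, and they map bijectively to a basis of
$\mathfrak a_{\mathfrak U}$. We let $\varphi_s$ be the expansion of the image of $s$ in this basis.

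\emph{Termination.} For a word of loops $w=x_{m_1}\dotsb x_{m_l}$ put
$\|w\|=(m_1\dotsb m_l,\ \sum_ii\deg m_i)$. To a path $w_0f_1w_1\dotsb f_rw_r$, where the $w_i$
are words of loops and the $f_i$ are not loops, attach the sequence
\[
(r,\ \|w_r\|,\ \dotsc,\ \|w_0\|).
\]
It suffices to see that every step $\rightsquigarrow$ lowers this sequence lexicographically.
Reducing $f_{UV}f_{VW}$ to $f_{UW}$ lowers $r$. Reducing $f_ix_m$ deletes the first letter of
$w_i$, which lowers its product, and otherwise changes only $w_{i-1}$. Reducing $x_mx_{m'}$
changes only one $w_i$. If $mm'$ is nonstandard, it lowers the product of $w_i$. If $mm'$ is
standard, it keeps the product and moves the nontrivial factor $\lfloor mm'\rfloor/m$ from $m'$ to
$m$, deleting the second letter if nothing is left of it. This lowers the second entry of
$\|w_i\|$.
\end{proof}

\begin{remark}
For $\Bbbk[x,y,z]/(xz)$, sorting words alphabetically requires the infinitely many rules
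$xy^nz\mapsto0$. The construction above, with $N=1$, avoids this by adding the two generators $xy$
and $yz$.

Finiteness of the quiver is asserted in \cite[\S3.1]{bw} for all Noetherian $X$, where finite type
is implicitly assumed. It is necessary, since each $\OO_X(U)$ is a quotient of the diagram
algebra, and it fails for $X=\Spec\Bbbk(t)$. The results below do not need it.
\end{remark}

\subsubsection{Comparison with injective sheaves}

Let $\mathcal C$ be an Abelian category with enough injectives. An injective resolution
$\mathcal F\to\mathcal I^\bullet$ gives a projective resolution
$\Hom(\mathcal I^\bullet,-)\to\Hom(\mathcal F,-)$ of functors on $\Inj\mathcal C$. Yoneda's lemma
therefore gives
\begin{equation}
\label{eq:yoneda}
\Ext^\bullet_{\Inj\mathcal C}\bigl(\Hom(\mathcal F,-),\Hom(\mathcal F,-)\bigr)
\cong\Ext^\bullet_{\mathcal C}(\mathcal F,\mathcal F).
\end{equation}
On a Noetherian scheme, every quasi-coherent sheaf embeds in a quasi-coherent sheaf which is
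injective as an $\OO_X$-module \cite[Ch.~II, Thm.~7.18]{hartshorne}. The injective objects of
$\Qcoh(X)$ are thus exactly the quasi-coherent injective objects of $\Mod(\OO_X)$.

\begin{proposition}
\label{prop:comparison}
Let $\mathcal C=\Qcoh(X)$ and let $\mathfrak U$ be any cover, or let $\mathcal C=\Mod(\OO_X)$ and
$\mathfrak U=\mathfrak B$. Then
$\mathfrak h(\mathfrak a_{\mathfrak U})\simeq\mathfrak h(\Inj\mathcal C)$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:gluing} to $\mathfrak a=\mathfrak a_{\mathfrak U}$, ordered by inclusion,
and $\mathfrak b=\Inj\mathcal C$, with $\mathfrak g(U,\mathcal I)=\mathcal I(U)$.

\emph{Condition \eqref{G1}.} Contravariant functors on $\mathfrak a$ are presheaves of
$\OO_X$-modules on $\mathfrak U$, and $\mathfrak g(-,\mathcal I)=\rho\mathcal I$, where $\rho$
restricts $\OO_X$-modules to $\mathfrak U$. The left adjoint $\lambda$ of $\rho$ sends $L$ to the
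sheaf associated with $W\mapsto\colim_{W\subset U\in\mathfrak U}\OO_X(W)\otimes_{\OO_X(U)}L(U)$.
Its stalks are
\[
(\lambda L)_x=\colim_{x\in U\in\mathfrak U}\ \OO_{X,x}\otimes_{\OO_X(U)}L(U).
\]
This is a filtered colimit of localizations. So $\lambda$ is exact, $\rho$ preserves injectives,
and the higher $\Ext$ groups in \eqref{G1} vanish. The formula also shows that
$\lambda\rho\mathcal I\to\mathcal I$ is an isomorphism: if $\mathcal I$ is quasi-coherent, every
term of the colimit is $\mathcal I_x$, and if $\mathfrak U=\mathfrak B$, the colimit runs over a
neighbourhood basis of $x$. Hence $\Hom(\rho\mathcal I,\rho\mathcal J)=\Hom(\mathcal I,\mathcal J)$.

\emph{Condition \eqref{G2}.} Let $U\subset V$ be in $\mathfrak U$ and let $\iota\colon U\to X$ be
the inclusion. Let $\mathcal C_U$ and $\mathfrak b_U$ be the analogues of $\mathcal C$ and
$\mathfrak b$ on $U$. The functors $\iota^*$ and $\iota_*$ preserve quasi-coherence. They also
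preserve injective $\OO$-modules, having the exact left adjoints $\iota_!$ and $\iota^*$. So they
restrict to an adjunction between $\mathfrak b$ and $\mathfrak b_U$. Its unit and counit make
$T\mapsto T\circ\iota_*$ left adjoint to $T'\mapsto T'\circ\iota^*$ on covariant functors. Both
operations are exact, so
\[
\Ext^\bullet_{\mathfrak b}(T,T'\circ\iota^*)\cong\Ext^\bullet_{\mathfrak b_U}(T\circ\iota_*,T').
\]
Take $T=\mathfrak g(V,-)$ and $T'=\Hom(\OO_U,-)$. Then $T'\circ\iota^*=\mathfrak g(U,-)$, and
$T\circ\iota_*=T'$ because $U\subset V$. By \eqref{eq:yoneda} the right-hand side is
$\Ext^\bullet_{\mathcal C_U}(\OO_U,\OO_U)$. As $U$ is affine, this is $\OO_X(U)$ in degree $0$.
The map \eqref{G2} sends $a\in\OO_X(U)$ to $s\mapsto a\cdot s\vert_U$, which corresponds to
multiplication by $a$ on $T'$. It is therefore bijective.
\end{proof}

\begin{theorem}
\label{thm:diagram}
Let $\mathfrak U$ be a cover of $X$. Let $(Q,R)$ be a presentation satisfying $(\diamond)$ of
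$\mathfrak a_{\mathfrak U}$ or of $\OO_X\vert_{\mathfrak U}!$, for instance $(Q^\diag,R^\diag)$.
Then $\mathfrak p(Q,R)$ controls the deformations of $\OO_X\vert_{\mathfrak U}!$, $\Mod(\OO_X)$,
$\Qcoh(X)$ and $\coh(X)$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:transfer} and Corollary \ref{cor:matrix} give
$\mathfrak p(Q,R)\simeq\mathfrak h(\OO_X\vert_{\mathfrak U}!)\simeq
\mathfrak h(\mathfrak a_{\mathfrak U})$. Three applications of Proposition \ref{prop:comparison}
give
\begin{equation}
\label{eq:zigzag}
\mathfrak h(\mathfrak a_{\mathfrak U})\simeq\mathfrak h(\Inj\Qcoh(X))\simeq
\mathfrak h(\mathfrak a_{\mathfrak B})\simeq\mathfrak h(\Inj\Mod(\OO_X)).
\end{equation}
By \eqref{eq:lv}, the second term controls the deformations of $\Qcoh(X)$ and the fourth those of
$\Mod(\OO_X)$. Since $X$ is Noetherian, $\Qcoh(X)$ is the category of ind-objects of $\coh(X)$,
so the second term is also $\mathfrak{lv}(\coh(X))$.
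\end{proof}

\subsection{Deformations via a tilting bundle}

A vector bundle $\mathcal E$ on $X$ is \emph{tilting} if $\Ext^{>0}(\mathcal E,\mathcal E)=0$ and
$\mathcal E$ generates $\mathrm D(\Qcoh(X))$. The basic theorem of tilting theory states that
$\mathbf R\mathrm{Hom}(\mathcal E,-)$ is then an equivalence from $\mathrm D(\Qcoh(X))$ to the
derived category of $\End\mathcal E$-modules (see \cite[\S4.3]{kellerdg} and \cite[Thm.~7.6]{hv}).
The order of composition in $\End\mathcal E$ plays no role below, since reversing the arguments of
cochains, with signs, identifies $\mathfrak h(\Lambda)$ with $\mathfrak h(\Lambda^{\mathrm{op}})$.

\begin{theorem}
\label{thm:tilting}
Let $\mathcal E$ be a tilting bundle on $X$ and let $(Q^\tilt,R^\tilt)$ be a presentation of
$\End\mathcal E$ satisfying $(\diamond)$. Then $\mathfrak p(Q^\tilt,R^\tilt)$ controls the
deformations of $\Mod(\OO_X)$, $\Qcoh(X)$ and $\coh(X)$.
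\end{theorem}

\begin{proof}
In Lemma \ref{lem:gluing} take $\mathfrak a=\End\mathcal E$, $\mathfrak b=\Inj\Qcoh(X)$ and
$\mathfrak g(*,\mathcal I)=\Hom(\mathcal E,\mathcal I)$. Condition \eqref{G1} holds because
$\mathbf R\mathrm{Hom}(\mathcal E,-)$ is fully faithful, and \eqref{G2} holds by
\eqref{eq:yoneda}. With Proposition \ref{prop:transfer} and Corollary \ref{cor:matrix} we get
$\mathfrak p(Q^\tilt,R^\tilt)\simeq\mathfrak h(\End\mathcal E)\simeq\mathfrak h(\Inj\Qcoh(X))$,
which is the second term of \eqref{eq:zigzag}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bwbook} S.~Barmeier and Z.~Wang, \emph{Deformations of path algebras of quivers with
relations}, arXiv:2002.10001.

\bibitem{bw} S.~Barmeier and Z.~Wang, \emph{Deformations of categories of coherent sheaves via
quivers with relations}, arXiv preprint, July 2021.

\bibitem{bergman} G.~M.~Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. \textbf{29}
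(1978), 178--218.

\bibitem{brown} K.~S.~Brown, \emph{The geometry of rewriting systems: a proof of the
Anick--Groves--Squier theorem}, in: Algorithms and classification in combinatorial group theory,
MSRI Publ. \textbf{23}, Springer, 1992, 137--163.

\bibitem{clz} J.~Chen, Y.~Liu and G.~Zhou, \emph{Algebraic Morse theory via homological
perturbation lemma}, arXiv:2404.10165.

\bibitem{cs} S.~Chouhy and A.~Solotar, \emph{Projective resolutions of associative algebras and
ambiguities}, J. Algebra \textbf{432} (2015), 22--61.

\bibitem{dg} P.~Dehornoy and Y.~Guiraud, \emph{Quadratic normalisation in monoids},
arXiv:1504.02717.

\bibitem{diekert} V.~Diekert, \emph{Commutative monoids have complete presentations by free
(non-commutative) monoids}, Theoret. Comput. Sci. \textbf{46} (1986), 319--327.

\bibitem{eps} D.~Eisenbud, I.~Peeva and B.~Sturmfels, \emph{Non-commutative Gr\"obner bases for
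commutative algebras}, Proc. Amer. Math. Soc. \textbf{126} (1998), 687--691.

\bibitem{forman} R.~Forman, \emph{Morse theory for cell complexes}, Adv. Math. \textbf{134}
(1998), 90--145.

\bibitem{gabriel} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France
\textbf{90} (1962), 323--448.

\bibitem{gs} M.~Gerstenhaber and S.~D.~Schack, \emph{On the deformation of algebra morphisms and
diagrams}, Trans. Amer. Math. Soc. \textbf{279} (1983), 1--50.

\bibitem{getzler} E.~Getzler, \emph{Maurer--Cartan elements and homotopical perturbation theory},
arXiv:1802.06736.

\bibitem{hartshorne} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math.
\textbf{20}, Springer, 1966.

\bibitem{hv} L.~Hille and M.~Van den Bergh, \emph{Fourier--Mukai transforms}, in: Handbook of
tilting theory, London Math. Soc. Lecture Note Ser. \textbf{332}, 2007, 147--177.

\bibitem{jw} M.~J\"ollenbeck and V.~Welker, \emph{Resolution of the residue class field via
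algebraic discrete Morse theory}, arXiv:math/0501179.

\bibitem{kellerdg} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{27} (1994), 63--102.

\bibitem{keller} B.~Keller, \emph{Derived invariance of higher structures on the Hochschild
complex}, preprint, 2003.

\bibitem{lx} Y.~Liu and B.~Xing, \emph{A note on higher structures on the complexes associated to
quiver algebras with applications to toupie algebras}, arXiv:2401.06429.

\bibitem{lodayvallette} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math.
Wiss. \textbf{346}, Springer, 2012.

\bibitem{lv1} W.~Lowen and M.~Van den Bergh, \emph{Hochschild cohomology of abelian categories and
ringed spaces}, Adv. Math. \textbf{198} (2005), 172--221.

\bibitem{lv2} W.~Lowen and M.~Van den Bergh, \emph{Deformation theory of abelian categories},
Trans. Amer. Math. Soc. \textbf{358} (2006), 5441--5483.

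\bibitem{skoldberg} E.~Sk\"oldberg, \emph{Morse theory from an algebraic viewpoint}, Trans. Amer.
Math. Soc. \textbf{358} (2006), 115--129.

\end{thebibliography}

\end{document}
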